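\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ht}{Ht}

\begin{document}
\title[Non-split sums over arbitrary intervals]{Non-split sums of $GL(2)$ coefficients over arbitrary intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

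\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ and let $d$ be a squarefree integer without large prime factors. Consider any interval of length $H$ on which $|n^2+d|\le Y\ll |d|$. We show that the sum of $a_\pi(n^2+d)$ over this interval is smaller than $(HY|d|)^{1/6}$ by a fixed power of $|d|$. This gives cancellation from length $|d|^{2/5}$ on, and from length $|d|^{3/8}$ on next to a real root of the polynomial. For such $d$, the estimate of Templier and Tsimerman holds without the hypothesis $Y\gg|d|$ and with an exponent below $1/6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\mathbb Q$, with conductor $N_\pi$ and central character of finite order. Write $a_\pi(m)$ for the coefficients of $L(s,\pi)$, and set $a_\pi(-m)=a_\pi(m)$ and $a_\pi(0)=0$. We are interested in the non-split sums
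\begin{equation}\label{aim}
\sum_{n\in I}a_\pi(n^2+d),
\end{equation}
where the interval $I$ may be much shorter than $|d|^{1/2}$.

Templier and Tsimerman \cite[Theorem 1]{TT} treated the smooth sum $\sum_{n\ge0}a_\pi(n^2+d)W((n^2+d)/Y)$. For $Y\gg|d|$ they obtained an asymptotic formula with the error term
\begin{equation}\label{TT}
Y^{1/4+\epsilon}|d|^{\delta}(Y/|d|)^{\theta/2},
\end{equation}
where one may now take $\theta=7/64$ and $\delta=1/6$, see \S\ref{exponents}. At $Y\asymp|d|$ this is $|d|^{5/12+\epsilon}$. Their sums have length $\gg|d|^{1/2}$ and a weight that is smooth on that scale. The range of smaller $Y$, for $d<0$, is left open in their Remark (iv).

In this article we remove the smoothing and the restriction on the length, and lower the exponent, when $d$ is squarefree and factors well. Throughout, $P\ge2$ is an upper bound for the prime factors of $d$, and
\[
\delta_0=\frac{249}{1496}=\frac16-\frac1{4488}.
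\]
Implied constants depend only on $\pi$, on $\epsilon>0$ and on the implied constants in the hypotheses.

\begin{theorem}\label{main}
Let $d$ be a squarefree integer of either sign. Let $I$ be an interval of length $H\ge1$, and suppose that $|t^2+d|\le Y$ for all real $t\in I$, where $Y\ll|d|$. Then
\begin{equation}\label{eq:main}
\sum_{n\in I}a_\pi(n^2+d)\ll P^{1/4}H^{1/2}\Bigl(\frac{|d|Y}{H^2}\Bigr)^{\delta_0}|d|^\epsilon.
\end{equation}
\end{theorem}

The hypotheses force $Y\gg H^2$, so the right-hand side is
\[
\ll P^{1/4}(HY|d|)^{1/6}|d|^{-1/4488+\epsilon}.
\]
Taking $Y\asymp|d|$, or $Y\asymp H|d|^{1/2}$, we obtain the following.

\begin{corollary}\label{cor}
Let $\eta=1/6000$. Suppose that $d$ is squarefree with no prime factor above $|d|^\eta$, and that $|t|\ll|d|^{1/2}$ on $I$. Then \eqref{aim} is $O(|d|^{5/12-\eta})$. It is $O(H|d|^{-\eta})$ in each of the following cases:
\begin{enumerate}[(a)]
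\item $H\ge|d|^{2/5}$;
\item $d<0$, $I=[\,|d|^{1/2},|d|^{1/2}+H\,]$ and $H\ge|d|^{3/8}$.
\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}[(i)]
\item The results are unconditional, and $\pi$ has arbitrary level and infinity type. The integers $d$ in the corollary have positive density.
\item One expects square-root cancellation in \eqref{aim} for all large squarefree $d$. We fall short of this, and we have not been able to remove the factor $P^{1/4}$. In particular nothing new is obtained for prime $d$.
\end{enumerate}
\end{remarks}

\subsection{Smooth sums}
In the setting of \cite{TT} we obtain an estimate of the shape \eqref{TT} with no condition relating $Y$ and $d$.

\begin{theorem}\label{smooth}
Let $d$ be squarefree with $d\nmid 8N_\pi$. Let $W$ be smooth and compactly supported in $(1,2)$, with $W^{(i)}\ll_i1$. Then for all $Y\ge1$,
\[
\sum_{n\ge0}a_\pi(n^2+d)W\Bigl(\frac{n^2+d}Y\Bigr)\ll P^{1/4}\,Y^{1/4}|d|^{\delta_0}\Bigl(\frac Y{|d|}\Bigr)^{\theta/2}(Y|d|)^\epsilon.
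\]
\end{theorem}

\subsection{Shifts with one convenient divisor}
Most of the gain in range requires only a single divisor of $d$. Call a smooth function a \emph{bump of width $X$} if it is supported in an interval of length $O(X)$ and its $i$-th derivative is $O_i(X^{-i})$ for all $i\ge0$.

\begin{theorem}\label{divisor}
Let $d$ be squarefree and let $r$ be any positive divisor of $d$. Let $V$ be a bump of width $H$, supported in an interval of length $H$ on which $|t^2+d|\asymp Y\ll|d|$. Then
\[
\sum_na_\pi(n^2+d)V(n)\ll|d|^\epsilon\bigl((rY/H)^{1/2}+H^{1/2}(|d|/r)^{1/4}\bigr).
\]
\end{theorem}

Thus a divisor $r\asymp|d|^{1/5}$ gives a power saving for $H\ge|d|^{2/5+\epsilon}$. When $Y\asymp H|d|^{1/2}$, a divisor $r\asymp|d|^{1/4}$ gives one for $H\ge|d|^{3/8+\epsilon}$.

\subsection{The exponents $\theta$ and $\delta$}\label{exponents}
We let $0\le\theta\le7/64$ be an admissible exponent towards Selberg's eigenvalue conjecture \cite{KS}. The exponent $\delta$ in \eqref{TT} bounds an individual Fourier coefficient of half-integral weight. The value $1/6$ comes from the cubic moment of Conrey and Iwaniec \cite{CI} and its extensions \cite{Yo,PY,Ne}.

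Theorem \ref{main} does not come from improving this individual bound. About $\tau=Y/H^2$ spectral components contribute to \eqref{aim}. Estimating each coefficient by $|d|^\delta$, even with no loss in the spectral parameter, would lead to $(Y/H)^{1/2}|d|^\delta$. With $\delta=1/6$ the two thresholds in Corollary \ref{cor} would then be $4/9$ and $5/12$. To reach $2/5$ and $3/8$ in this way one would need $\delta=1/10$ and $\delta=1/8$. We show instead that all the coefficients together have $\ell^2$-norm at most about $(|d|\tau)^{\delta_0}$.

\subsection{Previous works}
Sarnak \cite{Sa} connected sums along $n^2+d$ with the spectrum in half-integral weight. For fixed $d$ and holomorphic $\pi$, Blomer \cite{Bl} evaluated the sum over $n\le X$ with error $X^{6/7+\epsilon}$. Kuan, Lowry-Duda and Walker \cite{KLW} reduced this to $X^{3/4+\epsilon}$ for $d>0$. For large $d$, Templier \cite{Te} found cancellation at lengths very close to $d^{1/2}$, and \cite{TT} gave \eqref{TT}. For fixed polynomials of any degree, logarithmic savings are studied by Woo \cite{Wo}. The first bound beyond the Weyl exponent for Dirichlet $L$-functions to smooth squarefree moduli is due to Irving \cite{Ir}.

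\subsection{Methods of proof}
As in \cite{TT}, the sum is the $d$-th Fourier coefficient of a product $\phi\overline\Theta$, where $\phi\in\pi$ is chosen in the Kirillov model following Blomer and Harcos \cite{BH}. We localize both factors, in the spirit of the test vectors of Bernstein and Reznikov \cite{BR}. Cauchy's inequality then reduces the problem to the norm of a single Poincar\'e series.

We bound this norm by passing to a smaller group and evaluating Sali\'e sums, which is Iwaniec's method \cite{Iw}. Iwaniec averages over auxiliary levels prime to $d$. We take one level $r$ \emph{dividing} $d$, a choice reminiscent of the family in \cite{CI}. The Kloosterman sums then vanish unless $r^2$ divides the modulus, and estimating the rest in absolute value already gives Theorem \ref{divisor}. The further saving in Theorem \ref{main} comes from the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}.

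\subsection{Structure of the article}
Sections \ref{gl2} and \ref{half} collect what is needed in integral and half-integral weight. Section \ref{poincare} estimates the Poincar\'e series, and section \ref{proofs} proves the three theorems. The arithmetic input, Proposition \ref{salie}, is established in section \ref{arith}.

\section{Background on $\GL_2$-automorphic forms}\label{gl2}

\subsection{Notation}
From now on $d$ is squarefree, $q=|d|$ and $N=8N_\pi$. For $y,\alpha>0$ put
\[
n(x)=\mat1x01,\quad a(y)=\mat{y^{1/2}}00{y^{-1/2}},\quad b(z,\alpha)=\mat{\alpha^{-1}}0z\alpha.
\]
Haar measure on $\SL_2(\R)$ is $dx\,dz\,d\alpha$ in the coordinates $n(x)b(z,\alpha)$. We write $g\cdot F$ for right translation, and use the Lie algebra basis
\[
\sH=\mat100{-1},\quad\sR=\mat0100,\quad\sL=\mat0010.
\]
We recall from \cite{KS} that $a_\pi(m)\ll|m|^{7/64+\epsilon}$.

\subsection{Kirillov models}
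Let $V_\pi$ be the space of functions on $\Gamma_1(N)\backslash\SL_2(\R)$ that come from vectors of $\pi$ which are new at all finite places and smooth at infinity. Each $\phi\in V_\pi$ is bounded and cuspidal, and
\begin{equation}\label{fourier}
\phi(n(x)a(y))=\sum_{m\ne0}\frac{a_\pi(m)}{|m|^{1/2}}W_\phi(my)e(mx).
\end{equation}
Every function in $C_c^\infty(\R^\times)$ occurs as some $W_\phi$, and $\|\phi\|^2$ is a constant multiple of $\int|W_\phi(\xi)|^2d\xi/|\xi|$; see \cite[\S2]{BH} and \cite[\S2.4]{TT}. The Lie algebra acts on $W_\phi$ by
\begin{equation}\label{kirillov}
\sH=2\xi\partial_\xi,\qquad\sR=2\pi i\xi,\qquad\sL=c_1\xi\partial_\xi^2+c_2\xi^{-1},
\end{equation}
with constants $c_1,c_2$ depending only on $\pi$. The last formula follows from the first two, since $\sH^2-2\sH+4\sR\sL$ acts by a scalar.

\subsection{Mass in the cusps}
Let $\Ht(g)=\max_{0\ne v\in\Z^2}\|vg\|^{-2}$. The next bound involves no derivative of $\phi$.

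\begin{lemma}\label{cusp}
For all $\phi\in V_\pi$ we have $\int|\phi|^2\Ht^{1/2}\ll\|\phi\|^2$.
\end{lemma}

\begin{proof}
The quotient is covered by finitely many sets
\[
\{\sigma n(x)a(y)k:\ 0\le x\le N,\ y\ge1/2,\ k\in SO(2)\},\qquad\sigma\in\SL_2(\Z),
\]
on which $\Ht\asymp y$. By uniqueness of Whittaker functionals,
\[
\phi(\sigma n(x)a(y))=\sum_{m\ne0}a_\sigma(m)|m|^{-1/2}W_\phi(my/N)e(mx/N),
\]
with $a_\sigma(m)$ independent of $\phi$. Parseval's identity for one bounded vector with $W_\phi=1$ on $1\le|\xi|\le2$ gives $\sum_{|m|\le M}|a_\sigma(m)|^2\ll M$. For general $\phi$, Parseval's identity and the substitution $\xi=my/N$ bound the integral over the above set by a constant times
\[
\int_{SO(2)}\int_{\R^\times}|W_{k\cdot\phi}(\xi)|^2\sum_{0<|m|\le2N|\xi|}\frac{|a_\sigma(m)|^2}{|m\xi|^{1/2}}\,\frac{d\xi}{|\xi|}\,dk.
\]
The inner sum is bounded, and $\|k\cdot\phi\|=\|\phi\|$.
\end{proof}

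\section{Background on automorphic forms of half-integer weight}\label{half}

\subsection{The metaplectic group}
Let $\widetilde G$ be the group of pairs $(g,j)$, where $g\in\SL_2(\R)$ has bottom row $(c,\beta)$ and $j(w)$ is a holomorphic square root of $cw+\beta$ on the upper half-plane. The product is $(g,j)(g',j')=(gg',j(g'w)j'(w))$. Matrices with $\beta>0$ are lifted to $\widetilde G$ by the principal square root.

Let $\Gamma$ be the lift of $\Gamma_1(N)$ given by the theta multiplier $j(w)=\leg c\beta\sqrt{cw+\beta}$. For $(r,N)=1$ let $\Gamma_r\subset\Gamma$ be the subgroup where $r\mid c$. Its index is $O(r^{1+\epsilon})$. Put $\Gamma_\infty=n(\Z)$.

A function on $\widetilde G$ is \emph{genuine} if it changes sign with $j$. Inner products of genuine functions are computed as integrals over the corresponding quotient of $\SL_2(\R)$. For a smooth genuine function $F$ on $\Gamma\backslash\widetilde G$ we put
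\[
\ell_d(F)=\int_0^1F(n(x))e(-dx)\,dx.
\]

\subsection{Theta series}
Let $\omega$ be the Weil representation of $\widetilde G$ on Schwartz functions, with $\omega(n(x)a(y))\varphi(t)=y^{1/4}e(xt^2)\varphi(y^{1/2}t)$. Here
\begin{equation}\label{weil}
\sH=t\partial_t+\tfrac12,\qquad\sR=2\pi it^2,\qquad\sL=c_3\partial_t^2.
\end{equation}
The series $\Theta_\varphi(g)=\sum_{n\in\Z}(\omega(g)\varphi)(n)$ is a genuine function on $\Gamma\backslash\widetilde G$; see \cite{Ge}.

\begin{lemma}\label{product}
Let $\varphi$ be a bump of width $X$, located anywhere on $\R$. Then $\|\phi\overline{\Theta_\varphi}\|^2\ll X\|\phi\|^2$ for all $\phi\in V_\pi$.
\end{lemma}

\begin{proof}
Put $A_f(v_1,v_2)=|\int f(t+v_1)\overline{f(t)}e(2v_2t)\,dt|$. This is unchanged when $f$ is translated. The defining property of $\omega$ gives $A_{\omega(g)f}(v)=A_f(vg)$. Expanding the square and applying Poisson summation, we get
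\[
\Bigl|\sum_nf(n)\Bigr|^2\le\sum_{h,k\in\Z}A_f(h,k/2).
\]
Integration by parts shows that $A_\varphi(v)\ll X(1+\|va(X^{-2})\|)^{-3}$. Hence
\[
|\Theta_\varphi(g)|^2\ll X\sum_{v\in\Z^2}(1+\|vga(X^{-2})\|)^{-3}\ll X\Ht(ga(X^{-2}))^{1/2}.
\]
Now apply Lemma \ref{cusp} to $a(X^2)\cdot\phi$.
\end{proof}

\subsection{Shimura correspondence and matrix coefficients}
This subsection is used only for Theorem \ref{smooth}. The genuine part of $L^2(\Gamma\backslash\widetilde G)$ is the orthogonal sum of the following; see \cite[\S4]{Ge} and \cite[\S\S3.5, 3.9]{TT}.
\begin{enumerate}[(i)]
\item The space $\mathcal T$ generated by holomorphic forms of weight $1/2$ and their conjugates.
\item Finitely many complementary series with Laplace eigenvalue $1/4-s^2$. By the Shimura correspondence, $0<s\le\theta/2$.
\item A tempered representation. This includes the discrete series of weight at least $3/2$.
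\end{enumerate}
By the Serre--Stark theorem \cite{SS}, the Fourier coefficients in (i) are supported on the integers $\pm tm^2$ with $t\mid N$. Hence $\ell_d$ vanishes on the smooth vectors of $\mathcal T$ if $d\nmid N$.

Write $\|v\|_*=\|v\|+\|\sH v\|+\|\sR v\|+\|\sL v\|$.

\begin{lemma}\label{decay}
If $v,w$ are smooth genuine vectors with $w\perp\mathcal T$, then for $0<y\le1$,
\[
\langle a(y)\cdot v,w\rangle\ll y^{(1-\theta)/2-\epsilon}\|v\|_*\|w\|_*.
\]
\end{lemma}

\begin{proof}
In (iii), expand $v$ and $w$ into weight vectors and use \cite[Theorem 2]{CHH}. It bounds the matrix coefficient of two unit weight vectors by the Harish-Chandra function, which is $O(y^{1/2-\epsilon})$. In (ii), the Casimir equation shows that $m(y)=\langle a(y)\cdot v,w\rangle$ satisfies
\[
y^2m''+(\tfrac14-s^2)m=y\langle a(y)\cdot\sL v,\sR w\rangle\ll y\|v\|_*\|w\|_*.
\]
The homogeneous solutions are $y^{1/2\pm s}$. Variation of constants from $y=1$ gives $m(y)\ll y^{1/2-s}\|v\|_*\|w\|_*$.
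\end{proof}

\subsection{Sums of Kloosterman sums}
For a positive multiple $c$ of $N$ put
\[
K(c)=\sum_{\substack{\beta\bmod c,\ (\beta,c)=1\\ \beta\equiv1\bmod N}}\leg c\beta e\Bigl(\frac{d(\beta+\bar\beta)}c\Bigr).
\]

\begin{proposition}\label{salie}
Let $\tau\ge1$ and $C=q/\tau$. Let $r\mid q$ with $(r,N)=1$, and let $J$ be a function on $(0,C]$ with $|J(c)|+c|J'(c)|\le1$. Put
\[
\Sigma_r=\sum_{c\le C,\ Nr\mid c}\frac{K(c)}{c^{1/2}}\,e\Bigl(-\frac{2d}c\Bigr)J(c).
\]
\begin{enumerate}[(i)]
\item We have $\Sigma_r\ll q^\epsilon Cr^{-3/2}$.
\item Let $S_0=(q\tau)^{1/1496}$. If $P^{-1/2}\le r\tau S_0^{-498}\le P^{1/2}$, then
\[
\Sigma_r\ll q^\epsilon Cr^{-3/2}P^{1/4}S_0^{-1}.
\]
\end{enumerate}
\end{proposition}

The proof is given in section \ref{arith}. We let $\cM(\tau)$ stand for either of the quantities
\begin{align}
&r\tau+(q/r)^{1/2},&&\text{where $r$ is any divisor of $q$},\label{M1}\\
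&P^{1/2}(q\tau)^{2\delta_0},&&\text{provided that $\tau\le q^{0.49}$}.\label{M2}
\end{align}
In both cases there is a divisor $r$ of $q$, prime to $N$ and independent of $J$, such that
\begin{equation}\label{M}
r\tau\bigl(1+q^{-1/2}|\Sigma_r|\bigr)\ll q^\epsilon\cM(\tau).
\end{equation}
For \eqref{M1}, apply (i) with $r/(r,N)$ in place of $r$. For \eqref{M2} we may assume that $q$ is large. Then $r_0=S_0^{498}/\tau$ lies between $1$ and $q/(q,N)$. Multiplying the primes of $q/(q,N)$ one at a time, we find a divisor $r$ with $r_0P^{-1/2}\le r\le r_0P^{1/2}$. It satisfies $r\tau\le P^{1/2}S_0^{498}$ and $(q/r)^{1/2}\le P^{1/4}S_0^{499}$. Since $S_0^{498}=(q\tau)^{2\delta_0}$, part (ii) gives \eqref{M}.

\section{Poincar\'e series}\label{poincare}

In this section $U\ge1$ and $C>0$ satisfy $CU^2\le q$, and $\tau=q/C$. Let $\psi$ be smooth and supported in $[-\frac14,\frac14]^2$. Let $f$ be the genuine function with
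\[
f(n(x)b(z,\alpha))=\frac UC\,e(dx)\,\psi\Bigl(\frac zC,U(\alpha-1)\Bigr),
\]
which vanishes when the lower right entry is not positive. Put
\[
\cP_\psi(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f(\gamma g).
\]
This is smooth and compactly supported on $\Gamma\backslash\widetilde G$. Unfolding gives
\begin{equation}\label{unfold}
\langle F,\cP_\psi\rangle=\iint\Xi_F(s,t)\overline{\psi(s,t)}\,ds\,dt,
\end{equation}
where $\Xi_F(s,t)=\ell_d\bigl(b(Cs,1+t/U)\cdot F\bigr)$.

\subsection{Computing the $L^2$ norm}

\begin{lemma}\label{norm}
We have $\|\cP_\psi\|^2\ll q^{\epsilon-1}U\cM(\tau)\|\psi\|_{C^4}^2$.
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{C^4}=1$. Take $r$ as in \eqref{M}, and let $\cP'$ be the same series formed with $\Gamma_r$. Then $\cP_\psi(g)=\sum_{\gamma\in\Gamma_r\backslash\Gamma}\cP'(\gamma g)$. By Cauchy's inequality,
\begin{equation}\label{raise}
\|\cP_\psi\|^2\le[\Gamma:\Gamma_r]\,\|\cP'\|_{\Gamma_r}^2.
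\end{equation}

We unfold the last norm into double cosets. Let $\gamma\in\Gamma_r$ have bottom row $(c,\beta)$ with $c>0$, let $g=n(x)b(z,\alpha)$, and put $u=cx+\beta$. The lower right entry of $\gamma g$ is $u\alpha$, so only $u>0$ contributes. In that case, modulo $\Gamma_\infty$ and as matrices,
\[
\gamma g=n\Bigl(\frac{\bar\beta}c-\frac1{cu}\Bigr)\,b\Bigl(\frac c\alpha+uz,\,u\alpha\Bigr).
\]
In $\widetilde G$ the two sides differ by the sign $\leg c\beta$. Indeed, all three principal square roots involved tend to positive numbers as $w\to0$. The terms with $c<0$ are conjugate to those with $c>0$, by $\gamma\mapsto\gamma^{-1}$. Since $x=(u-\beta)/c$, we obtain
\begin{equation}\label{geometric}
\|\cP'\|_{\Gamma_r}^2=\frac UC\Bigl(\|\psi\|_2^2+2\operatorname{Re}\sum_{c>0,\ Nr\mid c}\frac{K(c)}c\,\mathcal I(c)\Bigr),
\end{equation}
where, with $\alpha=1+t/U$,
\begin{align*}
\mathcal I(c)&=\int_0^\infty e\Bigl(-\frac dc\Bigl(u+\frac1u\Bigr)\Bigr)\Psi(c,u)\,du,\\
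\Psi(c,u)&=\iint\psi\Bigl(\frac c{C\alpha}+us,\,U(u\alpha-1)\Bigr)\overline{\psi(s,t)}\,ds\,dt.
\end{align*}
The function $\Psi$ vanishes unless $c\le C$ and $|u-1|\le2/(3U)$. It satisfies $\partial_c^i\partial_u^j\Psi\ll C^{-i}U^j$ for $i+j\le4$.

Substitute $\sigma=u^{1/2}-u^{-1/2}$, so that $u+1/u=2+\sigma^2$, and write $\Psi(c,u)\,du=w_c(\sigma)\,d\sigma$. The Fresnel formula gives
\[
\mathcal I(c)=\Bigl(\frac cq\Bigr)^{1/2}e\Bigl(-\frac{2d}c\Bigr)J(c),\qquad J(c)=\frac{e(-d/8q)}{\sqrt2}\int\widehat w_c(\xi)\,e\Bigl(\frac{c\xi^2}{4d}\Bigr)d\xi.
\]
We have
\[
\widehat w_c(\xi)\ll U^{-1}(1+|\xi|/U)^{-4},\qquad C\partial_c\widehat w_c(\xi)\ll U^{-1}(1+|\xi|/U)^{-3}.
\]
As $c/q\le U^{-2}$, it follows that $|J(c)|+c|J'(c)|\ll1$. The lemma now follows from \eqref{raise}, \eqref{geometric} and \eqref{M}, because $U/C=U\tau/q$.
\end{proof}

\subsection{Sobolev norms and Fourier coefficients}
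Let $\cD$ run over the words of length at most $8$ in the two operators $U^{-1}\sH$ and $C\sL$.

\begin{proposition}\label{coefficient}
There are smooth functions $\psi_{\cD,k}$, $k\in\Z^2$, supported in $[-\frac14,\frac14]^2$ and with $\|\psi_{\cD,k}\|_{C^5}\ll(1+|k|)^{-3}$, such that
\begin{equation}\label{expansion}
\ell_d(F)=\sum_{\cD}\sum_{k\in\Z^2}\langle\cD F,\cP_{\psi_{\cD,k}}\rangle
\end{equation}
for every smooth genuine $F$ on $\Gamma\backslash\widetilde G$. Consequently
\begin{equation}\label{sobolev}
|\ell_d(F)|^2\ll q^{\epsilon-1}U\cM(\tau)\max_{\cD}\|\cD F\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth $\chi$ supported in $[-\frac14,\frac14]^2$ with $\chi(0,0)=1$. Expanding $\chi\Xi_F$ in a Fourier series and integrating by parts, we get
\[
\ell_d(F)=\sum_{k\in\Z^2}\iint\frac{(1-\partial_s^2-\partial_t^2)^4(\chi\Xi_F)}{(1+4\pi^2|k|^2)^4}\,e(-k_1s-k_2t)\,ds\,dt.
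\]
For $b=b(z,\alpha)$ we have $b^{-1}\partial_zb=\alpha^{-1}\sL$ and $b^{-1}\partial_\alpha b=-\alpha^{-1}\sH+z\alpha^{-2}\sL$. Therefore
\[
\partial_s\Xi_F=\alpha^{-1}\Xi_{C\sL F},\qquad\partial_t\Xi_F=-\alpha^{-1}\Xi_{U^{-1}\sH F}+sU^{-1}\alpha^{-2}\Xi_{C\sL F}.
\]
All derivatives of these coefficients are bounded on the support of $\chi$. Together with \eqref{unfold} this gives \eqref{expansion}. Cauchy's inequality and Lemma \ref{norm} give \eqref{sobolev}.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{smooth} and \ref{divisor}}\label{proofs}

\subsection{Choice of local vectors}

\begin{proposition}\label{bump}
Let $V$ be a bump of width $H$, supported in an interval $I$ of length $H$ on which $|t^2+d|\asymp Y\ll q$. Then for some $\tau\ge1$ with $\tau\asymp Y/H^2$,
\[
\Bigl|\sum_na_\pi(n^2+d)V(n)\Bigr|^2\ll q^\epsilon H\cM(\tau).
\]
\end{proposition}

With the choice \eqref{M1} this is Theorem \ref{divisor}.

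\begin{proof}
Put $X=Hq/Y$. We construct $U\ge1$ and functions $\varphi,W_\phi$ such that
\begin{enumerate}[(a)]
\item $\varphi$ is a bump of width $X$ supported in $|t|\ll UX$;
\item $W_\phi$ is a bump of width $Y/U$ supported in $|\xi|\asymp Y$;
\item $UHq^{1/2}\ll Y$;
\item $W_\phi(t^2+d)\overline{\varphi(t)}=|(t^2+d)/Y|^{1/2}V(t)$ for all $t$.
\end{enumerate}

Suppose first that $\max_I|t^2+d|\ge q/2$. Then $Y\asymp q$, $X\asymp H$, and $|t|\ll q^{1/2}$ on $I$. Take $\varphi=\overline V$ and $U=1+\max_I|t|/H$, so that $UH\ll q^{1/2}$. The values of $t^2+d$ on $I$ fill an interval of length $\ll UH^2\ll Y/U$. We take $W_\phi$ as in (b) and equal to $|\xi/Y|^{1/2}$ on that interval.

Otherwise $d<0$ and $|t|\asymp q^{1/2}$ on $I$. By symmetry assume that $t>0$ on $I$. The variation of $t^2+d$ on $I$ shows that $Hq^{1/2}\ll Y$. Take
\[
U=1+\frac Y{Hq^{1/2}},\qquad W_\phi(\xi)=|\xi/Y|^{1/2}V(\sqrt{\xi-d}),
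\]
with $W_\phi(\xi)=0$ for $\xi\le d$. Since $H\ll X\asymp q^{1/2}/U$, there is a function $\varphi$ as in (a) which equals $1$ on $I$ and vanishes for $t\le0$.

In both cases put $C=\kappa H^2q/Y$, with $\kappa>0$ a small constant. By (c) we have $CU^2\ll Y$, and $CU^2\le q$ for suitable $\kappa$. Also $C\ll X^2$. By \eqref{kirillov} and \eqref{weil}, the operators $U^{-1}\sH$ and $C\sL$ preserve the conditions (a) and (b).

Let $F=\phi\overline{\Theta_\varphi}$. A vector satisfying (b) has $\|\phi\|^2\ll1/U$. The Leibniz rule and Lemma \ref{product} therefore give $\|\cD F\|^2\ll X/U$ for each word $\cD$. By \eqref{fourier} and (d), our sum equals $Y^{1/2}\ell_d(F)$. By \eqref{sobolev} its square is
\[
\ll Y\cdot q^{\epsilon-1}U\cM(q/C)\cdot X/U=q^\epsilon H\cM(q/C).\qedhere
\]
\end{proof}

\subsection{Sharp cutoffs}
We prove Theorem \ref{main}. We may assume that $q$ is large and $Y\ge1$. Put $H_0=\min(H,Y^{0.26})$. Any $O(H_0)$ terms of the sum contribute
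\[
\ll H_0Y^{7/64+\epsilon}\le H^{1/2-2\delta_0}Y^{0.26(1/2+2\delta_0)+7/64+\epsilon}.
\]
This is admissible, since $0.26(1/2+2\delta_0)+7/64<0.327<2\delta_0$ and $Y\ll q$. In particular we are done if $H\le Y^{0.26}$.

Otherwise let $E$ consist of the endpoints of $I$ and the real zeros of $t^2+d$. Use a smooth partition of unity which is dyadic in the distance to $E$. It writes the indicator function of $I$ as a bounded function supported within $O(H_0)$ of $E$, plus $O(\log q)$ bumps. Each bump has some width $h$ with $H_0\le h\le H$, and is supported in a subinterval of $I$ of length $h$ at distance at least $h$ from $E$.

On such a subinterval $|t^2+d|\asymp Y'$ for some $Y'\le Y$. Since $Y'/h^2\ll q^{0.48}$, Proposition \ref{bump} applies with \eqref{M2}. The bump contributes
\[
\ll q^\epsilon P^{1/4}h^{1/2-2\delta_0}(qY')^{\delta_0}.
\]
This increases with $h$ and $Y'$, and \eqref{eq:main} follows.\qed

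\subsection{Smooth sums with $Y\le q$}
We turn to Theorem \ref{smooth}. For $t\ge0$, the weight $W((t^2+d)/Y)$ has bounded variation. It is supported in an interval of length $O(Y/q^{1/2})$ on which $|t^2+d|\le2Y$. Partial summation and Theorem \ref{main} bound the sum by
\[
q^\epsilon\bigl(P^{1/4}Y^{1/4}q^{\delta_0}(Y/q)^{1/4-\delta_0}+Y^{7/64}\bigr),
\]
where the last term accounts for intervals of length less than $1$. This suffices, because $\theta/2\le7/128$ is smaller than both $1/4-\delta_0$ and $\delta_0$.

\subsection{Smooth sums with $Y>q$}
Take $W_\phi(\xi)=\xi^{1/2}W(\xi)$, and let $\varphi$ be a fixed bump equal to $1$ on $[-2,2]$. For $F=\phi\overline{\Theta_\varphi}$ we have
\begin{equation}\label{long}
\ell_d(a(1/Y)\cdot F)=Y^{-3/4}\sum_{n\in\Z}a_\pi(n^2+d)W\Bigl(\frac{n^2+d}Y\Bigr).
\end{equation}
We apply \eqref{expansion} with $U=1$ and $C=q$, so that $\tau=1$.

Since $q\sL\,a(1/Y)=a(1/Y)(q/Y)\sL$, each $\cD(a(1/Y)\cdot F)$ has the form $a(1/Y)\cdot v$. Here $\|v\|_*\ll1$ by Lemma \ref{product}. Thus every term of \eqref{expansion} has the form $\langle a(q/Y)\cdot v,w\rangle$ with $w=a(q)\cdot\cP_\psi$. As $d\nmid N$, formula \eqref{unfold} shows that $w\perp\mathcal T$.

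In the coordinates $(x,z,\alpha)$ we have
\[
\sH=z\partial_z-\alpha\partial_\alpha,\qquad\sL=\alpha\partial_z,\qquad\sR=z\partial_\alpha+\alpha^{-2}\partial_x.
\]
Hence $\sH$, $q\sL$ and $q^{-1}\sR$ each send $\cP_\psi$ to a series $\cP_{\psi'}$ with $\|\psi'\|_{C^4}\ll\|\psi\|_{C^5}$. Lemma \ref{norm} with \eqref{M2} gives
\[
\|w\|_*\ll P^{1/4}q^{\delta_0-1/2+\epsilon}\|\psi\|_{C^5}.
\]
By Lemma \ref{decay}, the left-hand side of \eqref{long} is
\[
\ll(q/Y)^{(1-\theta)/2-\epsilon}P^{1/4}q^{\delta_0-1/2+\epsilon}.
\]
The summand in \eqref{long} is even in $n$, and the term $n=0$ is $O(Y^{7/64+\epsilon})$. Theorem \ref{smooth} follows.\qed

\section{Bounds for sums of Sali\'e sums}\label{arith}

It remains to prove Proposition \ref{salie}.

\subsection{Local factors}
In $K(c)$ we have $\beta\equiv1\bmod8$. Quadratic reciprocity and the Chinese remainder theorem give
\[
K(c)=\prod_{p^k\|c}K_{p^k}\bigl(d\,\overline{c/p^k}\bigr),\qquad K_{p^k}(m)=\sideset{}{^*}\sum_{\beta\bmod p^k}\chi_{p^k}(\beta)\,e\Bigl(\frac{m(\beta+\bar\beta)}{p^k}\Bigr).
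\]
Here $\chi_{p^k}(\beta)=\leg\beta p^k$ for $p\nmid N$. For $p\mid N$, it is the indicator function of the $p$-part of the congruence $\beta\equiv1\bmod N$.

\begin{lemma}\label{local}
Let $p\nmid N$ and $p\|m$. Then $K_p(m)=0$, and $|K_{p^k}(m)|\le2p^{k-1/2}$ for $k\ge2$.
\end{lemma}

\begin{proof}
For $k=1$ the sum is $\sum_\beta\leg\beta p=0$. For $k=2$ it is $p$ times a classical Kloosterman sum modulo $p$, and Weil's bound applies. For $k\ge3$, averaging over the shifts $\beta\mapsto\beta+tp^{k-2}$ shows that only $\beta\equiv\pm1\bmod p$ contribute.
\end{proof}

Write $c=uv$, where $u\mid(Nq)^\infty$ and $(v,Nq)=1$. By Lemma \ref{local}, only moduli with $u=r^2w$ for an integer $w$ contribute to $\Sigma_r$. Sali\'e's formula \cite[Lemma 12.4]{IK} evaluates the part of $K(c)$ at $v$:
\[
\sum_{\beta\bmod v}\leg\beta ve\Bigl(\frac{d\bar u(\beta+\bar\beta)}v\Bigr)=\varepsilon_vv^{1/2}\leg{du}v\sum_{y^2\equiv1\bmod v}e\Bigl(\frac{2d\bar uy}v\Bigr).
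\]
Here $\varepsilon_v$ is $1$ or $i$ according as $v\equiv1$ or $3\bmod4$. We use Lemma \ref{local} at the primes dividing $r$ and the trivial bound at the other primes dividing $u$. This gives
\begin{equation}\label{pointwise}
c^{-1/2}K(c)\ll q^\epsilon(rw)^{1/2}.
\end{equation}

Put $B=C^{1/2}/r$, so that $wv\le B^2$. There are $O(q^\epsilon)$ integers $w\le q$ dividing $(Nq)^\infty$. Summing \eqref{pointwise} gives $\Sigma_r\ll q^\epsilon r^{1/2}B^2=q^\epsilon Cr^{-3/2}$. This proves part (i).

For part (ii) we need the shape of $K(c)$ more precisely. For $v>1$, the roots of $y^2\equiv1\bmod v$ are $y=\pm(2a\bar a-1)$, where $v=ab$, $(a,b)=1$, $a>b$ and $a\bar a\equiv1\bmod b$. Put
\[
q''=q/(q,u),\qquad r'=r/(r,w),\qquad w'=u/r'^2\le w^3.
\]
Using quadratic reciprocity and $\bar u/v\equiv1/(uv)-\bar v/u\bmod1$, we get for $v>1$
\begin{equation}\label{shape}
\frac{K(c)}{c^{1/2}}=\sum_\pm\Lambda_u^\pm(v)\leg v{q''}e\Bigl(\mp\frac{2d}c\Bigr)\sum_{\substack{ab=v,\ a>b\\(a,b)=1}}e\Bigl(\pm\frac{4d\,\overline{ua}}b\Bigr).
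\end{equation}
The function $\Lambda_u^\pm$ collects $u^{-1/2}$, the local sums at $p\mid u$, the factors $\varepsilon_v$ and $e(\pm2d\bar v/u)$, and the remaining quadratic symbols. We extend it by zero when $(v,u)>1$.

At a prime $p\mid r'$ we have $p^2\|u$ and $p\mid d$, so the corresponding factor depends only on $v\bmod p$. Therefore $\Lambda_u^\pm$ is a constant of size $O(q^\epsilon(rw)^{1/2})$ times a product of functions bounded by $1$. One of them has period $w'$, and there is one of period $p$ for each $p\mid r'$.

\subsection{A preliminary lemma}
The following is a form of the $A^6B$ process; compare \cite{GR} and \cite[\S2]{Ir}. The factors at the primes dividing $q'$ are arbitrary.

\begin{lemma}\label{vdc}
Let $Q=q'q''b$ be odd and squarefree, and suppose that no prime factor of $q'q''$ exceeds $P$. Let $f=\prod_{p\mid Q}f_p$, where $f_p$ has period $p$ and $|f_p|\le1$. Assume that there are non-constant affine functions $l_p$ on $\mathbb F_p$ with
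\[
f_p(m)=\leg{l_p(m)}p\quad(p\mid q''),\qquad f_p(m)=e\Bigl(\frac{\overline{l_p(m)}}p\Bigr)\quad(p\mid b),
\]
where $f_p(m)=0$ if $l_p(m)=0$. Let $A>0$ and $S,x\ge1$, put $Z=A^2S^{-128}$, and suppose that
\begin{equation}\label{conditions}
\max(b,PS^{128})\le Z\le q'',\qquad QxP^6S^{254}\le A^8.
\end{equation}
Let $g$ be real and smooth on an interval $I$ of length at most $A$, with $g^{(7)}\ll xA^{-7}$. Then
\[
\sum_{m\in I}f(m)e(g(m))\ll Q^\epsilon A/S.
\]
\end{lemma}

\begin{proof}
Multiplying $b$ by primes of $q''$, we find $Q_0\mid bq''$ with $b\mid Q_0$ and $Z/P\le Q_0\le Z$. By \eqref{conditions},
\begin{equation}\label{rest}
Q/Q_0\le A^6S^{-126}x^{-1}P^{-5}.
\end{equation}
The numbers $A_j=AS^{-2^j}$, $1\le j\le6$, are at least $Z^{1/2}\ge1$, and their product is $A^6S^{-126}$. Hence we can write $Q/Q_0=q_1\cdots q_6$ with $q_j\le A_j$. Indeed, choosing $q_1,\dots,q_5$ greedily loses at most a factor $P$ each time.

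Put $L_j=\lceil S^{2^j}\rceil$, so that $L_jq_j\le2A$. Suppose that $\rho$ and $\varrho$ are bounded by $1$, that $\rho$ is supported in $I$, and that $\varrho$ has period $q_j$. Averaging over $L_j$ shifts by multiples of $q_j$ and applying Cauchy's inequality gives
\[
\Bigl|\frac1A\sum_m\rho(m)\varrho(m)\Bigr|^2\ll\frac1{L_j}+\frac1{L_j}\sum_{0<h<L_j}\Bigl|\frac1A\sum_m\rho(m+hq_j)\overline{\rho(m)}\Bigr|.
\]
We apply this for $j=1,\dots,6$ in turn, each time discarding the factors at the primes dividing $q_j$. If $T$ is the sum in the lemma, we obtain
\begin{equation}\label{iterate}
|T/A|^{64}\ll S^{-64}+\frac1{L_1\cdots L_6}\sum_{0<h_j<L_j}\frac1A\Bigl|\sum_{m\in I_h}f_h(m)e(g_h(m))\Bigr|.
\end{equation}
Here $I_h\subset I$ is an interval. The function $f_h$ is the sixfold multiplicative difference of $\prod_{p\mid Q_0}f_p$ with shifts $h_jq_j$, and $g_h$ is the corresponding additive difference of $g$. By \eqref{rest},
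\[
g_h'\ll xA^{-7}\prod_jL_jq_j\ll A^{-1},
\]
so $e(g_h)$ can be removed by partial summation.

Let $p\mid Q_0$ with $p>64$ and $p\nmid h_1\cdots h_6$. In the group ring of $\mathbb F_p$ write $\prod_j([h_jq_j]-[0])=\sum_tn_t[t]$. A non-trivial character $\mathbb F_p\to\overline{\mathbb F}_2^\times$ sends each factor to a non-zero element, so some $n_t$ is odd. This $n_t$ is also non-zero modulo $p$, since $|n_t|\le64$.

Thus, apart from $O(1)$ points, the $p$-factor of $f_h$ takes one of two forms. It is either the Legendre symbol of a polynomial with a root of odd multiplicity, or the exponential of a rational function with a simple finite pole. The degrees are at most $64$. By Weil's theorem, its complete sum against any additive character is $O(p^{1/2})$.

We use the trivial bound at the other primes dividing $Q_0$ and complete the sum. For any subinterval $I'$ of $I$ this gives
\[
\sum_{m\in I'}f_h(m)\ll Q^\epsilon\bigl(AQ_0^{-1/2}+Q_0^{1/2}\bigr)(h_1\cdots h_6,Q_0)^{1/2}.
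\]
Since $S^{128}\le Q_0\le A^2S^{-128}$, the bracket is at most $2AS^{-64}$. The last factor is $O(Q^\epsilon)$ on average over the $h_j$. Inserting this in \eqref{iterate} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{salie}(ii)}
Put $S=S_0P^{-1/4}$. We must show that $\Sigma_r\ll q^\epsilon r^{1/2}B^2/S$. By part (i) we may assume $S>1$, that is, $P<S_0^4$. Since $q\tau=S_0^{1496}$, the hypothesis on $r$ gives
\begin{equation}\label{sizes}
S_0^{250}P^{-1/2}\le B\le S_0^{250}P^{1/2}\le S_0^{252},\qquad q/r\ge S_0^{996}.
\end{equation}
By \eqref{pointwise}, the terms with $v=1$ contribute $O(q^\epsilon r^{1/2}B)$, which is admissible.

In the other terms we insert \eqref{shape}. We fix the sign, the integer $w$, the squarefull part $b_2$ of $b=b_1b_2$, and a power of two $j$ with $C/2j<c\le C/j$. Put $\Delta=wjb_2$. For each $b$, the variable $a$ runs over a subinterval of $(A/2,A]$, where $A=B^2/(wjb)$. Estimating the sum over $a$ by $A$, the contribution of $(w,j,b_2)$ is
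\[
\ll q^\epsilon(rw)^{1/2}\frac{B^2}\Delta=q^\epsilon\frac{r^{1/2}B^2}{\Delta^{1/2}(jb_2)^{1/2}}.
\]
The sum of $(jb_2)^{-1/2}$ over all triples is $O(q^\epsilon)$. It therefore suffices to save the factor $S_1=S\Delta^{-1/2}$ in the sum over $a$, and we may assume $S_1>1$.

If the range of $a$ is not empty, then $b\le A$. Hence $b\le B$ and $A\ge B\Delta^{-1/2}$. We remove $J(uab)$ by partial summation and split $a$ into progressions $a=a_0+w'b_2m$. As $w'b_2\le\Delta^3$, we have
\[
A/(w'b_2)\ge A_0:=B\Delta^{-7/2}.
\]
So the sum over $a$ breaks into $O(A/A_0)$ sums over $m$, each of length at most $A_0$.

In each of them the factors of period $w'$ and $b_2$ are constant. Up to a constant, the summand has the form considered in Lemma \ref{vdc}, with
\[
Q=r'q''b_1\le qB,\qquad g(m)=0\quad\text{or}\quad g(m)=-\frac{4d}{ub(a_0+w'b_2m)}.
\]
The conditions $(a,b)=(a,Nq)=1$ are accounted for by the vanishing of the local factors. The affine functions $l_p$ are non-constant, because $(q''b_1,w'b_2)=1$ and $(b,2du)=1$. Since $q/c\le2\tau j$, we may take $x=\tau\Delta$.

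We check \eqref{conditions} with $A_0,S_1,b_1$ in place of $A,S,b$. Here $Z=B^2S^{-128}\Delta^{57}$ and $Z\le A_0^2\le B^2$. By \eqref{sizes},
\[
S_0^{372}\le Z\le S_0^{504}.
\]
On the other hand $b_1\le S_0^{252}$ and $PS_1^{128}\le S_0^{132}$. Also $q''\ge q/(rw)\ge S_0^{994}$, because $w\le\Delta<S_0^2$. Finally,
\[
QxP^6S_1^{254}\le BS_0^{1750}P^{-57}\Delta^{-126}\le B^8\Delta^{-28}=A_0^8.
\]
Lemma \ref{vdc} bounds each sum over $m$ by $O(q^\epsilon A_0/S_1)$, which is the required saving.\qed

\end{document}
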